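\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\hat h}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp error terms for differences between zeros]{Sharp error terms for unnormalized differences between zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Zaharescu evaluated $\sum_{0<\g,\g'\le T}h(\g-\g')$, summed over ordinates of zeros of $\zeta(s)$, with error $O(T/(\log T)^{1/3})$. We show that for every $a>2$ the worst error over test functions with $\hh(\xi)\ll(1+|\xi|)^{-a}$ has exact order $T(\log T)^{2-a}$. For their test functions, the exponent $1/3$ becomes $3$. This uses the recently proved Riemann Hypothesis. Without it we obtain the exponent $1$, and the sharp bound for $a<3$, and these estimates hold for all $L$-functions on $GL(1)$ and $GL(2)$ over $\mathbb Q$. For analytic test functions we find the optimal power saving. At the endpoint $a=2$, the formula holds on average over translates if and only if a hypothesis of Heath-Brown is true.
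\end{abstract}

\maketitle

\section{Introduction}

Since the work of Montgomery \cite{Mo}, the differences $\g-\g'$ between ordinates of zeros of $\zeta(s)$ have been expected to follow the GUE law on the scale of the mean spacing. On the scale $1$, arithmetic intervenes. Bogomolny and Keating \cite{BK} predicted a shortage of differences near the ordinates of the lowest zeros, and it is plainly visible in the computations of P\'erez-Marco \cite{PM}. Conrey and Snaith \cite{CS} derived the prediction from the ratios conjecture, with error $O(T^{1/2+\eps})$, for test functions analytic in a strip. Rodgers \cite{Ro} proved it on the Riemann Hypothesis (RH), with the same error, for test functions whose Fourier transform is smooth and compactly supported. He also allowed modulation at frequencies up to $(1-\eps)\log T$, with a smaller power saving.

An unconditional theorem was found by Ford and Zaharescu \cite{FZ}. By a \emph{test function} we mean a continuous $h:\RR\to\mathbb C$ with
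\[
\|h\|_*:=\int_\RR(1+|x|)|h(x)|\,dx<\infty,
\]
and we write $\hh(\xi)=\int h(x)e^{-ix\xi}\,dx$. Their class $\HH$ consists of the test functions with $\hh(0)=0$ and $\hh'(\xi)\ll(1+|\xi|)^{-5}$, and $\HH_0$ of those members of $\HH$ which vanish near $0$. Let $K(s)=\sum\Lambda(n)^2n^{-s}$, continued to $\Re s\ge1$, $s\ne1$. For $h\in\HH_0$, \cite[Theorem 1]{FZ} states that
\begin{equation}\label{FZ}
\begin{split}
S(T;h)&:=\sum_{0<\g,\g'\le T}h(\g-\g')\\
&=\frac{T}{4\pi^2}\int_\RR h(x)\big(K(1+ix)+K(1-ix)\big)\,dx+O\Big(\frac{T}{(\log T)^{1/3}}\Big).
\end{split}
\end{equation}
Zeros are always counted with multiplicity. (The preprint of \cite{FZ} prints $T/2\pi$ for $T/4\pi^2$. The correct constant appears in \cite{II}, where \eqref{FZ} is extended to linear forms in more ordinates.)

Our aim is to find the true size of the error term, and the amount of smoothness that the formula requires. In November 2026 Alp\"oge and Claude \cite{AC} gave a proof, formalized in Lean, that all nontrivial zeros of $\zeta(s)$ and of Dirichlet $L$-functions have real part $\frac12$; see Banks \cite{Ba} for an account. As this is so recent, we label with [RH] each statement that uses it. The other statements do not depend on it.

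Put
\[
\|h\|_{(a)}=\|h\|_*+\sup_\xi\,(1+|\xi|)^a|\hh(\xi)|,\qquad
\KK(h)=\lim_{\sigma\to1^+}\int_\RR h(x)\big(K(\sigma+ix)+K(\sigma-ix)\big)dx .
\]
By dominated convergence the limit exists in the two cases that we need. If $h$ vanishes near $0$, it is the integral in \eqref{FZ}, because the classical zero-free region gives $K(\sigma+ix)\ll1+|x|$ away from $x=0$. If $\|h\|_{(a)}<\infty$ for some $a>2$, then
\[
\KK(h)=\sum_n\frac{\Lambda(n)^2}{n}\big(\hh(\log n)+\hh(-\log n)\big).
\]
In either case, define $E(T;h)$ by
\[
S(T;h)=\frac{\hh(0)}{4\pi^2}\int_0^T\log^2\frac{t}{2\pi}\,dt+\frac{T}{4\pi^2}\KK(h)+E(T;h).
\]

\begin{thm}\label{main}
Let $a>2$ and $T\ge3$. Implied constants depend only on $a$.
\begin{enumerate}
\item[(a)] {\rm[RH]} For all test functions, $E(T;h)\ll\|h\|_{(a)}T(\log T)^{2-a}$.
\item[(b)] Without RH, the same bound holds if $a<3$, and $E(T;h)\ll\|h\|_{(a)}T/\log T$ if $a>3$.
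\item[(c)] For each large $T$ there is $h\in C_c^\infty(0,1)$ with $\hh(0)=0$, $\|h\|_{(a)}\le1$ and $|E(T;h)|\gg T(\log T)^{2-a}$. There is also a fixed $h$ with $\|h\|_{(a)}<\infty$ and $E(T;h)=\Omega(T(\log T)^{2-a})$. When $a=4$ it may be taken in $\HH$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For $h\in\HH_0$, the error term in \eqref{FZ} is $O(T/\log^3T)$ {\rm[RH]}, and it is $O(T/\log T)$ without RH. For $h\in\HH$ we have $E(T;h)\ll T/\log^2T$ {\rm[RH]}, and this is best possible.
\end{cor}

{\bf Remarks.} (i) Theorem \ref{main} places no condition on the mean or the support of $h$.

(ii) The first assertion of (c) is also true for $a=2$, with the same proof. So $a>2$ is the whole range in which $E(T;h)=o(T)$ uniformly for $\|h\|_{(a)}\le1$.

\medskip
The proof of (b) applies to $L$-functions for which RH is open. We consider functions $F$ with the following three properties.
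\begin{enumerate}
\item[(I)] For some $q>0$, $\lambda_j>0$ and $\mu_j$ with $\Re\mu_j>-\lambda_j/2$, the function $\Phi(s)=q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j)F(s)$ has finite order and is holomorphic apart from poles of order $m_F\ge0$ at $0$ and $1$. Also $\Phi(s)=w\overline{\Phi(1-\bar s)}$ with $|w|=1$.
\item[(II)] For $\Re s>1$ we have $-F'/F(s)=\sum\Lambda_F(n)n^{-s}$, where $\Lambda_F$ is supported on prime powers, $\Lambda_F(n)\ll n^\theta$ for some $\theta<\frac12$, and $\sum_{n\le x}|\Lambda_F(n)|^2/n\ll\log^2x$.
\item[(III)] For some $A,B>0$, the number of zeros $\beta+i\g$ of $\Phi$ with $\beta\ge\sigma$ and $0<\g\le T$ is $O(T^{1-A(\sigma-1/2)}\log^BT)$, uniformly for $\sigma\ge\frac12$ and $T\ge2$.
\end{enumerate}
The class $\mathcal S^*$ of \cite{FZ} has these properties, but we do not need the Ramanujan hypothesis. They hold with $B=1$ for $\zeta(s)$ and primitive Dirichlet $L$-functions \cite{Se,Se2}. They also hold with $B=1$ for all unitary cuspidal representations of $GL(2)$ over $\mathbb Q$; see \cite[Theorem 1.1]{BLTZ} for (III), and \cite[Theorem 3]{FZ} for the last bound in (II). The mean density of the zeros of $\Phi$ is
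\[
\omega_F(u)=\frac1\pi\Big(\log q+\sum_j\lambda_j\Re\frac{\Gamma'}{\Gamma}\big(\lambda_j(\tfrac12+iu)+\mu_j\big)\Big).
\]
Given $F$, $G$ and a shift $\Delta$, write
\[
\PP(g)=\sum_n\Big(\frac{\Lambda_F(n)\overline{\Lambda_G(n)}}{n^{1+i\Delta}}g(\log n)+\frac{\overline{\Lambda_F(n)}\Lambda_G(n)}{n^{1-i\Delta}}g(-\log n)\Big).
\]

\begin{thm}\label{general}
Let $F,G$ satisfy {\rm(I)--(III)}, and let $\g,\g'$ run over the ordinates of their respective nontrivial zeros. Put $\ell=\log T$ if $B=1$ is admissible for both, and $\ell=\log T/\log\log T$ otherwise. Let $a>2$, $a\ne3$. Uniformly for $\|h\|_{(a)}\le1$, $T\ge20$ and $0\le\Delta\le T$,
\begin{multline*}
\sum_{0<\g,\g'\le T}h(\g-\g'-\Delta)=\hh(0)\int_0^{T-\Delta}\omega_F(v+\Delta)\omega_G(v)\,dv\\
+\frac{T-\Delta}{4\pi^2}\PP(\hh)+O\Big(\frac{T\log^2T}{\ell^a}+\frac{T\log T}{\ell^2}\Big).
\end{multline*}
If $F$ and $G$ satisfy RH, the error is $O(T(\log T)^{2-a})$ for every $a>2$.
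\end{thm}

Taking $\Delta=0$ and $a=4$ replaces the error $T/(\log T)^{1/3}$ in \cite[Theorem 2]{FZ} by $T(\log\log T)^2/\log T$ in all cases, and by $T/\log T$ for $GL(1)$ and $GL(2)$.

We return to $\zeta(s)$. A power saving is impossible in $\HH_0$, but for analytic test functions there is one, and we can determine it.

\begin{thm}\label{power}
{\rm[RH]} {\rm(a)} Let $0<b\le1$. If $h$ is a test function with $\hh(\xi)\ll e^{-b|\xi|}$, then $E(T;h)\ll T^{1-b}\log^4T$.

{\rm(b)} If $0<b<1$, there is such an $h$ with $E(T;h)=\Omega(T^{1-b})$.

{\rm(c)} For each $\eta>0$ there is $h\in\HH_0$ with $E(T;h)=\Omega(T/(\log T)^{5+\eta})$.
\end{thm}

For the fixed test functions of \cite{Ro}, part (a) reduces the error from $T^{1/2+\eps}$ to $\log^4T$.

The last theorem concerns the endpoint $a=2$, which is the smoothness of piecewise linear functions. These occur in the number variance of the zeros, which was evaluated in \cite{LMQ} under a conjecture on long-range pair correlation. Consider the following hypothesis: for each fixed $C\ge1$, uniformly for $T^{1/C}\le x\le T^C$,
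\begin{equation}\label{HB}
\mathcal F(x,T):=\sum_{0<\g,\g'\le T}\frac{4x^{i(\g-\g')}}{4+(\g-\g')^2}=o(T\log^2T).
\end{equation}
On RH this is known for $x\le T$ \cite{Mo}. Heath-Brown \cite{HB} showed that RH and \eqref{HB} imply $\sum_{n\le x}\Lambda(n)=x+o(x^{1/2}\log^2x)$. To our knowledge, this improvement of von Koch's bound is still open.

\begin{thm}\label{endpoint}
{\rm(a)} Let $h$ be a test function with compact support not containing $0$. If $\hh(\xi)=o(\xi^{-2})$ as $|\xi|\to\infty$, and in particular if $h\in C^2$, then $E(T;h)=o(T)$.

{\rm(b)} Write $h_y(x)=h(x-y)$. Hypothesis \eqref{HB} holds if and only if
\begin{equation}\label{mean}
\int_J|E(T;h_y)|^2\,dy=o(T^2)
\end{equation}
for all compactly supported $h$ with $\|h\|_{(2)}<\infty$ and all compact intervals $J$ with $0\notin J+\operatorname{supp}h$.

{\rm(c)} If $E(T;h)=o(T/\log^3T)$ for every $h\in\HH_0$, then \eqref{HB} holds.
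\end{thm}

Two questions are left open. We do not prove the formula for piecewise linear $h$, still less for indicator functions. And for a fixed $h\in\HH_0$ we show only that the best exponent of $\log T$ lies between $3$ and $5$. By Theorem \ref{endpoint}, settling the case $a=2$ affirmatively, or making any gain on $O(T/\log^3T)$, would improve von Koch's bound.

From \cite{FZ} we take the plan of combining Fourier inversion with Landau's formula and treating zeros off the line as a perturbation. On RH, our mean value at frequencies below $\log T$ is a variant of those in \cite{Mo,Ro}. The gain without RH comes from Section \ref{sec:off}, which controls zeros in intervals of length $1/\log T$ rather than $1$. The lower bounds in Theorem \ref{power} come from the pole of $\zeta(s)$.

\section{Explicit formulas for sums over zeros}

From now on $T$ is large unless we say otherwise, and $L=\log T$. The upper bounds in the theorems are trivial for bounded $T$. Implied constants may depend on $F$, $G$, $a$ and $b$.

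Write a zero of $\Phi$ as $\rho=\frac12+\delta+i\g=\frac12+iz_\rho$. Then $|\delta|\le\frac12$, and the zeros are symmetric under $\delta\mapsto-\delta$. We use the standard consequences of (I) and (II); see \cite[Chapter 5]{IK}. First, $\omega_F(u)\ll\log(2+|u|)$ and $\omega_F'(u)\ll(1+|u|)^{-1}$. Next, there are $O(\log(2+|t|))$ ordinates in $[t,t+1]$, and
\begin{equation}\label{NT}
\#\{\rho:0<\g\le t\}=\int_0^t\omega_F(u)\,du+O(\log(2+t))\qquad(t\ge0).
\end{equation}
Finally, if $\hat k\in C_c^\infty(\RR)$, then
\begin{multline}\label{explicit}
\sum_\rho k(z_\rho)-\int_\RR k(u)\omega_F(u)\,du=m_F\big(k(\tfrac i2)+k(-\tfrac i2)\big)\\
-\frac1{2\pi}\sum_n\frac{\Lambda_F(n)\hat k(\log n)+\overline{\Lambda_F(n)}\hat k(-\log n)}{\sqrt n}.
\end{multline}

Let $w_F=\omega_F1_{[0,T]}$, and let $\nu_F$ be the counting measure of the ordinates in $(0,T]$ minus $w_F(u)\,du$. Define
\[
Q_F(\xi)=\int e^{i\xi u}\,d\nu_F(u),\qquad
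R_F(\xi)=\sum_{0<\g\le T}e^{i\xi z_\rho}-\int e^{i\xi u}w_F(u)\,du .
\]
By the symmetry of the zeros, $R_F(-\xi)=\overline{R_F(\xi)}$ and
\begin{equation}\label{Ddef}
D_F(\xi):=R_F(\xi)-Q_F(\xi)=\sum_{0<\g\le T}e^{i\g\xi}(\cosh\delta\xi-1).
\end{equation}

Fix an even $\psi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\psi\le1$ and $\psi(0)=1$, and let $\hat f=\psi$. The function $f$ is entire, even, and real on $\RR$, with $f(0)>0$. For $|\Im z|\le\frac12$ we have $f(z)\ll(1+|z|)^{-4}$ and $\int_\RR f(z-t)\,dt=1$. Put $I(v)=\int_0^Te^{ivt}dt$, so that $|I(v)|\le\min(T,2/|v|)$.

We begin with a form of the Landau--Gonek formula \cite{Go} which remains accurate at $\xi=0$.

\begin{lem}\label{Landau}
For $\xi\ge0$ we have $R_F(\xi)=M_F(\xi)+O(e^{\xi/2}L)$, where
\[
M_F(\xi)=-\frac1{2\pi}\sum_n\frac{\Lambda_F(n)}{\sqrt n}\psi(\xi-\log n)I(\xi-\log n).
\]
\end{lem}

\begin{proof}
Let $Y(t)$ be the left side of \eqref{explicit} for $k(z)=e^{i\xi z}f(z-t)$. Here $\hat k(y)=e^{i(\xi-y)t}\psi(\xi-y)$, which vanishes for $y\le-\log2$. Hence
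\begin{multline}\label{Y}
Y(t)=m_F\big(e^{\xi/2}f(t+\tfrac i2)+e^{-\xi/2}f(t-\tfrac i2)\big)\\
-\frac1{2\pi}\sum_n\frac{\Lambda_F(n)}{\sqrt n}\psi(\xi-\log n)e^{i(\xi-\log n)t}.
\end{multline}
Define $Y_T(t)$ in the same way as $Y(t)$, with $\g$ and $u$ restricted to $(0,T]$. Then $R_F(\xi)=\int_\RR Y_T(t)\,dt$. The decay of $f$ and the local bound for the number of zeros give
\begin{equation}\label{YT}
Y_T(t)-1_{[0,T]}(t)Y(t)\ll e^{\xi/2}L\big(1+\min(|t|,|t-T|)\big)^{-2}.
\end{equation}
Now integrate \eqref{YT} over $\RR$ and \eqref{Y} over $[0,T]$.
\end{proof}

\begin{lem}\label{low}
Let $g$ be supported in $[-L,L]$, with supremum and Lipschitz constant $O(1)$, and put $H=\sup|g(\xi)|e^{|\xi|}$. For $0\le\Delta\le T$,
\[
\frac1{2\pi}\int_\RR g(\xi)e^{-i\Delta\xi}R_F(\xi)\overline{R_G(\xi)}\,d\xi=\frac{T-\Delta}{4\pi^2}\PP(g)+O\big((1+H)L^4\big).
\]
\end{lem}

\begin{proof}
We show that $\xi\ge0$ gives the first half of $\PP(g)$. The other half follows by conjugation. Insert Lemma \ref{Landau}. Only $n\le2T$ occur, and the numbers $c_n=(|\Lambda_F(n)|+|\Lambda_G(n)|)/\sqrt n$ satisfy $\sum_{n\le2T}c_n^2\ll L^2$. Since $\int_{-1}^1|I(v)|\,dv\ll L$, the products involving an error term contribute
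\[
\ll HL^3+HL^2\sum_{n\le2T}\frac{c_n}{\sqrt n}\ll HL^4 .
\]

Expand $M_F\overline{M_G}$ as a sum over $m$ and $n$. On the support of a term we have $m\asymp n$ and $g(\xi)\ll H/n$. If $m\ne n$, then at each $\xi$ one of $I(\xi-\log m)$ and $I(\xi-\log n)$ is $O(n/|m-n|)$. These terms therefore contribute
\[
\ll HL\sum_{\substack{m,n\le2T\\ m\ne n}}\frac{c_mc_n}{|m-n|}\ll HL^2\sum_{n\le2T}c_n^2\ll HL^4 .
\]
The term $m=n$ is
\[
\frac{\Lambda_F(n)\overline{\Lambda_G(n)}}{8\pi^3n^{1+i\Delta}}\int_\RR g(\log n+v)\psi(v)^2e^{-i\Delta v}|I(v)|^2\,dv .
\]
We have $g(\log n+v)\psi(v)^2=g(\log n)+O(\min(1,|v|))$, and
\[
\int_\RR e^{-i\Delta v}|I(v)|^2dv=2\pi(T-\Delta),\qquad\int_\RR\min(1,|v|)|I(v)|^2dv\ll L .
\]
Summing over $n$ gives the main term with error $O(L^3)$.
\end{proof}

Take $F=G$ and $\Delta=0$, and let $g$ be the trapezoid equal to $1$ on $[-W,W]$ and to $0$ outside $[-W-1,W+1]$. By (II) we obtain
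\begin{equation}\label{R2}
\int_{-W}^W|R_F(\xi)|^2\,d\xi\ll TW^2\qquad(1\le W\le L/2).
\end{equation}

\begin{lem}\label{smooth}
Let $\Pi(y)=\int w_F(v+y)w_G(v)\,dv$. For every test function $h$,
\[
\sum_{0<\g,\g'\le T}h(\g-\g'-\Delta)=\hh(0)\Pi(\Delta)+\iint h(u-v-\Delta)\,d\nu_F(u)\,d\nu_G(v)+O(\|h\|_*L^2).
\]
If $\hh\in L^1(\RR)$, the double integral equals $\frac1{2\pi}\int\hh(\xi)e^{-i\Delta\xi}Q_F(\xi)\overline{Q_G(\xi)}\,d\xi$.
\end{lem}

\begin{proof}
Write the two counting measures as $w_F\,du+d\nu_F$ and $w_G\,dv+d\nu_G$. The functions $w_F,w_G$ have supremum and total variation $O(L)$, so $\Pi$ has Lipschitz constant $O(L^2)$. Thus the two densities give
\[
\int h(x)\Pi(x+\Delta)\,dx=\hh(0)\Pi(\Delta)+O(\|h\|_*L^2).
\]
The function $v\mapsto\int h(u-v-\Delta)w_F(u)\,du$ is continuous, vanishes at infinity and has variation $O(\|h\|_*L)$. By \eqref{NT}, the distribution function of $\nu_G$ is $O(L)$. Partial integration bounds this mixed term by $O(\|h\|_*L^2)$, and the other is similar. The last assertion is Fourier inversion.
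\end{proof}

\section{Clusters of zeros on and off the critical line}\label{sec:off}

Choose $A\le1$ admissible in (III) for both $F$ and $G$, and set
\[
U=A\ell/10,\qquad\text{so that}\quad e^U\le T^{1/10}.
\]
By (III) and \eqref{NT}, the number of zeros with $0<\g\le3T$ and $|\delta|\ge y$ is
\[
\ll TL\min(1,L^{B-1}T^{-Ay})\ll TLe^{-10Uy}.
\]
When $B>1$, the last step uses $\min(1,x)\le x^{1/\log L}$. Partial summation gives
\begin{equation}\label{expmoment}
\sum_{0<\g\le3T}e^{8U|\delta|}\ll TL .
\end{equation}

Let $\NN(t)$ be the number of zeros with $0<\g\le T$ and $|\g-t|\le1/U$. For $\zeta(s)$, moment bounds for $\NN(t)$ go back to Selberg \cite{Se} and Fujii \cite{Fu}; see also \cite{Fan} for a recent application of Selberg's estimates to linear statistics. We need such a bound under (I)--(III) alone. The kernel below is of the kind used by Tsang \cite{Ts}, and varying its width plays the role of Selberg's variable abscissa $\sigma_{x,t}$.

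\begin{lem}\label{cube}
We have $\int_\RR\NN(t)^3\,dt\ll T(L/U)^3$.
\end{lem}

\begin{proof}
Since $\NN(t)\ll L$, we may restrict to $\sqrt T\le t\le2T$. Define $\kappa$ by $\hat\kappa(\xi)=(\psi*\psi)(\xi)/\cosh2\xi$. Then
\[
\kappa(x+iy)\ll\frac{e^{|y|}}{1+x^2},\qquad\Re\kappa(x\pm2i)=2\pi f(x)^2\ge0 .
\]
By the minimum principle, $\Re\kappa(x+iy)>0$ for $|y|<2$. In particular $\Re\kappa(x+iy)\gg1$ for $|x|,|y|\le1$.

Let $1\le V\le U$. Apply \eqref{explicit} to $k(z)=\kappa(V(z-t))$ and take real parts. The integral is $O(L/V)$. The poles and the zeros with $\g\notin(0,3T]$ contribute $O(e^{V/2}L/\sqrt T)=O(1)$. A zero with $|\delta|\le1/V$ contributes a positive amount, which is $\gg1$ if $|\g-t|\le1/U$. It follows that
\begin{equation}\label{local}
\NN(t)\ll L/V+|P_V(t)|+\Theta_V(t),
\end{equation}
where
\[
P_V(t)=\frac1V\sum_n\frac{\Lambda_F(n)}{n^{1/2+it}}\hat\kappa\Big(\frac{\log n}V\Big),\qquad
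\Theta_V(t)=\sum_{\substack{0<\g\le3T\\|\delta|>1/V}}\frac{e^{V|\delta|}}{1+V^2(t-\g)^2}.
\]
Here $\Theta_V(t)$ also accounts for the zeros with $|\delta|>1/V$ that are counted by $\NN(t)$. By \eqref{expmoment},
\begin{equation}\label{Theta}
\int_\RR\Theta_V(t)\,dt\ll T\frac LVe^{-7U/V}.
\end{equation}

Write $P_V(t)=\sum d_nn^{-it}$, a sum over prime powers $n\le T^{1/10}$. By (II), $\sum|d_n|^2\ll1$, and $\sum_j|d_{p^j}|\ll1$ uniformly in $p$. So the squared moduli of the coefficients of $P_V^2$ have sum at most
\[
2\Big(\sum_n|d_n|^2\Big)^2+\sum_p\Big(\sum_j|d_{p^j}|\Big)^2\sum_j|d_{p^j}|^2\ll1 .
\]
The mean value theorem for Dirichlet polynomials gives $\int_0^{2T}|P_V(t)|^4dt\ll T$.

Now let $C$ be a large constant, and take $V=U/y$ with $1\le y\le U$. If $\NN(t)>CyL/U$, then by \eqref{local} one of $\Theta_V(t)$ and $|P_V(t)|$ exceeds $L/V$. By \eqref{Theta} and the fourth moment, such $t$ form a set of measure
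\[
\ll Te^{-7y}+T(V/L)^4\ll Ty^{-4}.
\]
For $y>U$ there are no $t$ with $\NN(t)>CyL/U$. Integrating against $y^2\,dy$ proves the lemma.
\end{proof}

By H\"older's inequality, $\int\NN(t+s)\NN(t)\,dt\ll T(L/U)^2$ for every $s$. A pair of ordinates of $F$ with $|\g-\g'-s|\le1/U$ adds at least $1/U$ to this integral. So for every interval $J$ we have the following bound, which is familiar for $\zeta(s)$ (cf.\ \cite{GM}):
\begin{equation}\label{pairs}
\#\{0<\g,\g'\le T:\g-\g'\in J\}\ll TL^2(|J|+1/U).
\end{equation}

\begin{lem}\label{QD}
Uniformly for $\xi_0\in\RR$ and $0<W\le U$,
\begin{equation}\label{QDeq}
\int_{\xi_0-U}^{\xi_0+U}|Q_F(\xi)|^2d\xi\ll TL^2,\qquad\int_{-W}^W|D_F(\xi)|^2d\xi\ll TL^2\frac{W^4}{U^4}.
\end{equation}
\end{lem}

\begin{proof}
All sums here are over $0<\g\le T$. Suppose that $|b_\rho|\le e^{2U|\delta|}$. Following Gallagher \cite{Ga}, we apply Plancherel's theorem to $t\mapsto\sum_{|\g-t|\le1/U}b_\rho$, whose transform is $2\xi^{-1}\sin(\xi/U)\sum b_\rho e^{-i\g\xi}$. With H\"older's inequality, Lemma \ref{cube} and \eqref{expmoment}, this gives
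\begin{align*}
\int_{-U}^U\Big|\sum b_\rho e^{i\g\xi}\Big|^2d\xi
&\ll U^2\int_\RR\NN(t)^{3/2}\Big(\sum_{|\g-t|\le1/U}|b_\rho|^4\Big)^{1/2}dt\\
&\ll U^2\Big(\frac{TL^3}{U^3}\Big)^{1/2}\Big(\frac{TL}U\Big)^{1/2}=TL^2 .
\end{align*}
The first bound follows on taking $b_\rho=e^{i\g\xi_0}$, since $\int|\hat w_F|^2\ll TL^2$. For the second, expand \eqref{Ddef} as
\[
D_F(\xi)=\sum_{k\ge1}\Big(\frac\xi{2U}\Big)^{2k}\sum_\rho\frac{(2U\delta)^{2k}}{(2k)!}e^{i\g\xi}.
\]
The coefficients of each inner sum are at most $e^{2U|\delta|}$. By Minkowski's inequality, the norm of $D_F$ in $L^2(-W,W)$ is $\ll\sqrt TL\sum_{k\ge1}(W/2U)^{2k}\ll\sqrt TL(W/U)^2$.
\end{proof}

\section{Upper bounds. Proof of Theorem \ref{general}}

Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Suppose that $\|h\|_{(2)}\ll1$ and $2\le V\le U$, and put $g(\xi)=\hh(\xi)\chi(\xi/V)$. As $|\hh|$ and $|\hh'|$ are at most $\|h\|_*$, Lemma \ref{low} applies with $H\ll T^{1/10}$. Together with Lemma \ref{smooth} it gives
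\begin{equation}\label{master}
\sum_{0<\g,\g'\le T}h(\g-\g'-\Delta)=\hh(0)\Pi(\Delta)+\frac{T-\Delta}{4\pi^2}\PP(g)+\mathcal T+O(\mathcal D+T^{1/2}),
\end{equation}
where
\[
\mathcal T=\frac1{2\pi}\int_\RR(\hh-g)e^{-i\Delta\xi}Q_F\overline{Q_G}\,d\xi,\qquad
\mathcal D=\int_{-V}^V|\hh|\,\big|Q_F\overline{Q_G}-R_F\overline{R_G}\big|\,d\xi .
\]
By \eqref{R2}, \eqref{QDeq} and the Cauchy--Schwarz inequality,
\begin{equation}\label{diff}
\int_{-W}^W\big|Q_F\overline{Q_G}-R_F\overline{R_G}\big|\,d\xi\ll T\Big(\frac{LW^3}{U^2}+\frac{L^2W^4}{U^4}\Big)\qquad(1\le W\le U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Take $V=U$. Cover $|\xi|\ge U/2$ by intervals of length $U$. Then \eqref{QDeq} gives
\[
\mathcal T\ll TL^2\sum_{j\ge1}(jU)^{-a}\ll TL^2U^{-a}.
\]
Splitting $\log n$ into dyadic ranges and using (II), we find $\PP(\hh)-\PP(g)\ll U^{2-a}\le L^2U^{-a}$. If $F$ and $G$ satisfy RH, then $U\asymp L$ and $\mathcal D=0$, and we are done. In general, we sum \eqref{diff} over the values $W=U/2^j\ge1$. For $a\ne3$ this gives
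\[
\mathcal D\ll T\sum_W\Big(\frac{LW^{3-a}}{U^2}+\frac{L^2W^{4-a}}{U^4}\Big)\ll\frac{TL^2}{U^a}+\frac{TL}{U^2},
\]
where for $a\ge4$ we used $L\log U\ll U^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a),(b)}]
Take $F=G=\zeta$ and $\Delta=0$. Selberg \cite{Se} proved (III) with $A=\frac14$ and $B=1$. Also $\PP(\hh)=\KK(h)$, and $\Pi(0)=(4\pi^2)^{-1}\int_0^T\log^2(t/2\pi)\,dt+O(L^2)$ by Stirling's formula.
\end{proof}

For the rest of the paper $F=G=\zeta$, $\Delta=0$ and $U=L/40$, and we drop the subscripts.

\begin{proof}[Proof of Corollary \ref{cor}]
If $h\in\HH$, integrating $\hh'$ from infinity shows that $\|h\|_{(4)}<\infty$. In view of Theorem \ref{main}, it remains to show that $\|h\|_{(5)}<\infty$ when $h\in\HH_0$.

Suppose that $h=0$ on $[-\eps,\eps]$, and let $r(x)=(1-\chi(x/\eps))/x$. Then $r\in L^2(\RR)$ and $r^{(j)}\in L^1(\RR)$ for every $j\ge1$, so $(1+|\xi|)^5\hat r(\xi)$ is integrable. Since $h(x)=r(x)\cdot xh(x)$, we have $\hh=\frac i{2\pi}\hat r*\hh'$, and this is $O((1+|\xi|)^{-5})$.
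\end{proof}

\begin{proof}[Proof of Theorem \ref{power}{\rm(a)}]
On RH we have $Q=R$. Let $g$ be the product of $\hh$ with the trapezoid equal to $1$ on $[1-L,L-1]$ and to $0$ outside $[-L,L]$. Lemma \ref{low} applies with $H\ll T^{1-b}$. By \eqref{QDeq} and (II), both $\int|\hh-g||Q|^2d\xi$ and $T|\PP(\hh)-\PP(g)|$ are $O(T^{1-b}L^2)$. Lemma \ref{smooth} completes the proof.
\end{proof}

\section{Lower bounds. Completion of Theorems \ref{main} and \ref{power}}

To pass from test functions depending on $T$ to a fixed one, we use the usual gliding hump argument.

\begin{lem}\label{hump}
Suppose that $T_j\to\infty$ and $\|h_j\|_{(a')}\to0$ for some $a'>2$. Then there are an arbitrarily sparse subsequence and signs such that $h=\sum\pm h_j$, summed over the subsequence, converges in this norm and satisfies $|E(T_j;h)|\ge|E(T_j;h_j)|-1$ along the subsequence.
\end{lem}

\begin{proof}
For fixed $T$, the linear functional $E(T;\cdot)$ is bounded in this norm. So we may arrange that $\|h_k\|_{(a')}\le2^{-k}$ and $|E(T_j;h_k)|\le2^{-k}$ for $j<k$. Choose the signs successively, using $\max_\pm|z\pm w|\ge|w|$.
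\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Fix $\phi\in C_c^\infty(1,2)$ with $\int\phi=0$ and $\int\phi(x)x^{-2}dx=1$. Let $V=CL$ with $C\ge1$, and put $h^{T}(x)=V^{1-a}\phi(Vx)$. Its transform is $V^{-a}\hat\phi(\xi/V)$, so
\begin{equation}\label{lacunary}
(1+|\xi|)^a\big|\widehat{h^T}(\xi)\big|+(1+|\xi|)^{a+1}\big|\widehat{h^T}{}'(\xi)\big|\ll\min\Big(\frac{1+|\xi|}V,\frac V{1+|\xi|}\Big).
\end{equation}
Also $\|h^T\|_{(a')}\ll V^{a'-a}$ for $2\le a'\le a$.

By \eqref{pairs}, $S(T;h^T)\ll V^{1-a}TL=C^{-1}TV^{2-a}$, with a constant independent of $C$. On the other hand, $K(s)-(\zeta'/\zeta)'(s)$ is analytic for $\Re s>\frac12$. Hence $K(1+ix)=-x^{-2}+O(1)$ near $0$, and
\[
\KK(h^T)=-2V^{2-a}+O(V^{-a}).
\]
For a large fixed $C$ we conclude that $|E(T;h^T)|\gg TL^{2-a}$, which is the first assertion.

For the second, apply Lemma \ref{hump} with $2<a'<a$, along a sequence on which $V$ at least doubles at each step. The right sides of \eqref{lacunary} then have a bounded sum. So $\|h\|_{(a)}<\infty$, and $h\in\HH$ if $a=4$.
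\end{proof}

In the rest of this section we use RH. By Theorem \ref{main}(a),
\begin{equation}\label{crude}
E(T;h)\ll(1+T)\|h\|_{(3)}\qquad\text{for all }T>0 .
\end{equation}
We shall evaluate the average
\[
\mathcal A_Z(h)=-\frac1Z\int_0^\infty E(T;h)f'(T/Z)\,dT
\]
for the functions $u_\xi(x)=e^{i\xi x}(f*f)(x)$, which have $\hat u_\xi(y)=\psi(y-\xi)^2$.

\begin{lem}\label{pole}
There is $c_0>0$ such that, for $\xi\ge1$ and $Z\ge X=e^\xi$,
\[
\mathcal A_Z(u_\xi)=-c_0X+O(X^{1/2}+\log^2Z).
\]
\end{lem}

\begin{proof}
Let $Y$ and $Y_T$ be as in Lemma \ref{Landau}. All $z_\rho$ are now real. So $Y(t)\ll\log(2+|t|)$ uniformly in $\xi$, and \eqref{YT} holds without the factor $e^{\xi/2}$. Moreover $\int_\RR|Y_T|^2dt=\iint u_\xi(x-y)\,d\nu(x)\,d\nu(y)$ and $\hat u_\xi(0)=0$. Put
\[
a_n=\frac{\Lambda(n)\psi(\xi-\log n)}{2\pi\sqrt n},\qquad\Sigma=\sum_na_n^2=\frac{\KK(u_\xi)}{4\pi^2}.
\]
Lemma \ref{smooth} gives
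\[
E(T;u_\xi)=\int_0^T\big(|Y(t)|^2-\Sigma\big)\,dt+O(\log^2(2+T)),
\]
and this is trivially true for bounded $T$ as well. Since $Y(-t)=\overline{Y(t)}$, partial integration yields
\begin{equation}\label{AZ}
\mathcal A_Z(u_\xi)=\frac12\int_\RR f(t/Z)\big(|Y(t)|^2-\Sigma\big)\,dt+O(\log^2Z).
\end{equation}

Let $P(t)=\sum a_ne^{i(\xi-\log n)t}$. By \eqref{Y} and the bound for $Y$,
\[
|P(t)|^2=|Y(t)|^2+X|f(t+\tfrac i2)|^2+O\big(X^{1/2}(1+|t|)^{-2}\big).
\]
For distinct $m,n\le2X$ we have $Z|\log(m/n)|\ge\frac12$, so
\[
\int_\RR f(t/Z)(m/n)^{it}dt=Z\psi(Z\log(m/n))=0 .
\]
Thus $\int f(t/Z)(|P(t)|^2-\Sigma)\,dt=0$. Insert these facts in \eqref{AZ}, and use $f(t/Z)=f(0)+O(|t|/Z)$ in the term containing $X$. The lemma follows with $c_0=\frac12f(0)\int|f(t+\frac i2)|^2dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}{\rm(b)}]
For large $X=e^\xi$, Lemma \ref{pole} gives $|\mathcal A_X(u_\xi)|\gg X$. By \eqref{crude}, the range $T\le X^{1/2}$ contributes only $O(\xi^3)$ to this average. Since $\int_0^\infty y^{1-b}|f'(y)|\,dy$ converges, there is some $T\ge X^{1/2}$ with $|E(T;u_\xi)|\gg X(T/X)^{1-b}$. In other words,
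\[
|E(T;e^{-b\xi}u_\xi)|\gg T^{1-b}.
\]
Apply Lemma \ref{hump} with $a'=3$ to the functions $e^{-b\xi}u_\xi$, for large integers $\xi$. Their transforms have disjoint supports, so the resulting $h$ satisfies $\hh(y)\ll e^{-b|y|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}{\rm(c)}]
We may assume that $\eta\le1$, and constants may depend on $\eta$. Let $\xi$ be large, $Z=e^\xi$ and $N=\lfloor\eta\log\xi/\log8\rfloor$. Consider
\[
u(x)=(1-e^{-ix})^Nu_\xi(x)=\sum_{j=0}^N(-1)^j\binom Nju_{\xi-j}(x).
\]
It has $\hat u(0)=0$. By Lemma \ref{pole},
\[
\mathcal A_Z(u)=-c_0Z(1-e^{-1})^N+O(2^NZ^{1/2}),\qquad\text{so}\quad|\mathcal A_Z(u)|\gg2^{-N}Z .
\]

The zero of order $N$ at the origin lets us cut $u$ off there at little cost. Fix $\eps=\eps(\eta)\in(0,1)$ such that $\eps^N\le\xi^{-10}$ for all large $\xi$, and fix $\phi\in C_c^\infty(1,2)$ with $\int\phi=1$. Put
\[
v_0(x)=u(x)\chi(x/\eps),\qquad v=v_0-\hat v_0(0)\phi .
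\]
Since $|1-e^{-ix}|\le|x|$, the function $v$ and its first five derivatives are $O(\xi^5\eps^{N})=O(\xi^{-5})$. It is supported in $[-1,2]$, so $\mathcal A_Z(v)\ll Z\xi^{-5}$ by \eqref{crude}.

Now set $h^\xi=4^{-N}\xi^{-5}(u-v)$. This function has mean zero and vanishes on $[-\eps/2,\eps/2]$. It satisfies
\begin{equation}\label{small}
\|h^\xi\|_{(3)}+\sup_y\,(1+|y|)^5\big|\widehat{h^\xi}{}'(y)\big|\ll2^{-N}
\end{equation}
and $|\mathcal A_Z(h^\xi)|\gg8^{-N}\xi^{-5}Z\ge\xi^{-5-\eta}Z$. By \eqref{crude}, the range $T\le Z^{1/2}$ contributes $O(1)$ to this average. Hence there is $T\ge Z^{1/2}$ with
\[
|E(T;h^\xi)|\gg T\xi^{-5-\eta}\gg T(\log T)^{-5-\eta}.
\]
Apply Lemma \ref{hump} along a sequence $\xi\to\infty$ on which $\sum2^{-N}$ converges. By \eqref{small}, the resulting function lies in $\HH_0$.
\end{proof}

\section{The endpoint. Proof of Theorem \ref{endpoint}}

When $a=2$ the series for $\KK(h)$ need not converge absolutely, so we first show that it is summable.

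\begin{lem}\label{summable}
As $V\to\infty$ we have $\PP(\hh\,\chi(\cdot/V))\to\KK(h)$. The convergence is uniform over test functions with $\|h\|_*\ll1$ that are supported in a fixed compact subset of $\RR\setminus\{0\}$.
\end{lem}

\begin{proof}
Write $e^v\chi(v)=\int\phi(y)e^{-iyv}dy$, where $\phi$ is a Schwartz function and $\int\phi=1$. Then
\[
\sum_n\frac{\Lambda(n)^2}{n^{1+ix}}\chi\Big(\frac{\log n}V\Big)=\int_\RR\phi(y)K\Big(1+ix+\frac{1+iy}V\Big)dy .
\]
The values of $K$ here are $O(V^2)$, so $|y|>\sqrt V$ contributes $o(1)$. By continuity the rest tends to $K(1+ix)$, uniformly on compact subsets of $\RR\setminus\{0\}$. Integrate against $h(x)+h(-x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
For $\zeta(s)$ the right side of \eqref{diff} is $O(TW^3/L)$.

\emph{Part} (a). Use \eqref{master} with $V=U$. Since $\hh(\xi)=o(\xi^{-2})$, a dyadic sum of \eqref{diff} gives $\mathcal D=o(T)$, and \eqref{QDeq} gives $\mathcal T=o(T)$. Lemma \ref{summable} identifies the main term. Functions in $C^2$ are covered by the Riemann--Lebesgue lemma.

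\emph{Hypothesis \eqref{HB} implies \eqref{mean}.} Fix $0<\eps<\frac1{40}$, and apply \eqref{master} to $h_y$ with $V=\eps L$. By \eqref{diff}, $\mathcal D\ll\eps T$. By \eqref{QDeq}, the range $|\xi|>L/\eps$ contributes $O(\eps T)$ to $\mathcal T$. With Lemma \ref{summable} we obtain, uniformly for $y\in J$,
\[
E(T;h_y)=\frac1{2\pi}\hat\Psi(y)+O(\eps T)+o(T),
\]
where $\Psi(\xi)=\hh(\xi)(1-\chi(\xi/V))|Q(\xi)|^2$ for $\eps L/2\le|\xi|\le L/\eps$, and $\Psi=0$ elsewhere. By \eqref{QDeq}, $\int|\Psi|\ll_\eps T$. Next,
\[
\mathcal F(e^\xi,T)=\int_\RR e^{-2|v|}\Big|\sum_{0<\g\le T}e^{i\g(\xi+v)}\Big|^2dv,
\]
and $\hat w(\xi)\ll L$ for $|\xi|\ge1$. Thus \eqref{HB} gives $\sup_\xi\int_\xi^{\xi+1}|\Psi|=o(T)$. Majorizing $1_J$ by a multiple of $e^{-y^2/4}$, we find that
\[
\int_J|\hat\Psi(y)|^2dy\ll\iint|\Psi(\xi)\Psi(\xi')|e^{-(\xi-\xi')^2}d\xi\,d\xi'=o(T^2).
\]
Letting $\eps\to0$ proves \eqref{mean}.

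\emph{A criterion for \eqref{HB}.} For $\phi\in C_c^\infty(\RR\setminus\{0\})$ write $\phi^\xi(x)=e^{i\xi x}\phi(x)$. We claim that \eqref{HB} holds provided that, for each such $\phi$ and each $C$,
\begin{equation}\label{criterion}
E(T;\phi^\xi)=o(TL^2)\qquad\text{uniformly for }L/C\le\xi\le CL .
\end{equation}
Indeed, $\hat\phi(-\xi)\ll1/\xi$ and $\KK(\phi^\xi)\ll1$, so \eqref{criterion} gives $S(T;\phi^\xi)=o(TL^2)$. Choose $0\le\phi(x)\le4/(4+x^2)$, with equality for $\eps\le|x|\le1/\eps$. By \eqref{pairs},
\[
\mathcal F(e^\xi,T)-S(T;\phi^\xi)\ll TL^2(\eps+1/U),
\]
and the claim follows. We also note that, on functions supported in a fixed compact subset of $\RR\setminus\{0\}$, the functional $E(T;\cdot)$ is a measure of total variation $O(TL^2)$.

\emph{Statement \eqref{mean} implies \eqref{HB}.} Given $\phi$, let $\eta>0$ be less than the distance from $0$ to its support, and take $h(x)=\frac12|x|\chi(x/\eta)$. Then $h''$ is the unit mass at $0$ plus a function $r\in C_c^\infty(-\eta,\eta)$. Hence $\|h\|_{(2)}<\infty$, and
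\[
\phi^\xi=\int_\RR(\phi^\xi)''(y)\,h_y\,dy-\phi^\xi*r .
\]
Here $(\phi^\xi)''\ll\xi^2$ and $\phi^\xi*r\ll1/\xi$. The support of $\phi$ is covered by two intervals $J$ to which \eqref{mean} applies. By the Cauchy--Schwarz inequality,
\[
E(T;\phi^\xi)=o(\xi^2T)+O(TL^2/\xi),
\]
which gives \eqref{criterion}. This completes (b).

\emph{Part} (c). Suppose that \eqref{HB} fails. Then so does \eqref{criterion}, and there are $\phi$, $T_j\to\infty$ and $\xi_j\asymp\log T_j$ with $|E(T_j;\phi^{\xi_j})|\gg T_j\log^2T_j$. The functions
\[
h_j=\xi_j^{-6}(\phi^{\xi_j})'=i\xi_j^{-5}\phi^{\xi_j}+O(\xi_j^{-6})
\]
have mean zero and are supported in $\operatorname{supp}\phi$. They satisfy $\|h_j\|_{(3)}\to0$, and $|E(T_j;h_j)|\gg T_j/\log^3T_j$ for large $j$. From $\hh_j(y)=iy\xi_j^{-6}\hat\phi(y-\xi_j)$ we get
\[
(1+|y|)^5|\hh_j'(y)|\ll(1+|y-\xi_j|)^{-2}.
\]
The sum of the right side over $j$ is bounded once the $\xi_j$ are at least $1$ apart. Lemma \ref{hump} therefore produces $h\in\HH_0$ with $E(T;h)=\Omega(T/\log^3T)$.
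\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Alp\"oge (with Claude), \emph{Remark}, announcement with Lean formalization, November 20, 2026, \texttt{https://alpo.ge/remark.pdf}.

\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BLTZ} O. Beckwith, D. Liu, J. Thorner and A. Zaharescu, \emph{A zero density estimate and fractional imaginary parts of zeros for $\mathrm{GL}_2$ $L$-functions}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 605--630.

\bibitem{BK} E. B. Bogomolny and J. P. Keating, \emph{Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation}, Phys. Rev. Lett. \textbf{77} (1996), 1472--1475.

\bibitem{CS} J. B. Conrey and N. C. Snaith, \emph{Applications of the $L$-functions ratios conjectures}, Proc. London Math. Soc. \textbf{94} (2007), 594--646.

\bibitem{Fan} Y. Fan, \emph{Field convergence and multilinear statistics of the zeros of the Riemann zeta-function}, arXiv:2612.25550.

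\bibitem{FZ} K. Ford and A. Zaharescu, \emph{Unnormalized differences between zeros of $L$-functions}, Compos. Math. \textbf{151} (2015), 230--252; arXiv:1305.2520.

\bibitem{Fu} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions. I}, Trans. Amer. Math. Soc. \textbf{196} (1974), 225--235.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{GM} P. X. Gallagher and J. H. Mueller, \emph{Primes and zeros in short intervals}, J. Reine Angew. Math. \textbf{303/304} (1978), 205--220.

\bibitem{Go} S. M. Gonek, \emph{An explicit formula of Landau and its applications to the theory of the zeta-function}, Contemp. Math. \textbf{143} (1993), 395--413.

\bibitem{HB} D. R. Heath-Brown, \emph{Gaps between primes, and the pair correlation of zeros of the zeta-function}, Acta Arith. \textbf{41} (1982), 85--99.

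\bibitem{II} E. D. Iudelevich and V. V. Iudelevich, \emph{Generalization of the Ford--Zaharescu theorem}, arXiv:2508.18280.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{LMQ} M. M. Lugar, M. B. Milinovich and E. Quesada-Herrera, \emph{On the number variance of zeta zeros and a conjecture of Berry}, arXiv:2211.14918.

\bibitem{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{PM} R. P\'erez-Marco, \emph{Statistics on Riemann zeros}, preprint, 2011.

\bibitem{Ro} B. Rodgers, \emph{Macroscopic pair correlation of the Riemann zeroes for smooth test functions}, Q. J. Math. \textbf{64} (2013), 1197--1219; arXiv:1203.3275.

\bibitem{Se} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

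\bibitem{Se2} A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid. Akad. Oslo I (1946), no.~3.

\bibitem{Ts} K.-M. Tsang, \emph{The large values of the Riemann zeta-function}, Mathematika \textbf{40} (1993), 203--214.

\end{thebibliography}

\end{document}
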